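\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\sub}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\noindent}
\newcommand{\step}[1]{\medskip\noindent{\bf (#1)}}

\begin{document}

\title[The Turning Point Principle]
{The Turning Point Principle\\ for Relativistic Stars with Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q75, 83C55, 85A15, 34B24}
\keywords{Einstein--Euler system, hybrid stars, phase transition, mass--radius curve, growing modes, conversion kinetics}

\begin{abstract}
Static relativistic stars are studied for an arbitrary monotone equation of state, with any number of density jumps. The number of growing radial modes is shown to be determined by the winding of the mass--radius curve. This proves the turning point principle without regularity or non-degeneracy assumptions. The count is the same for instantaneous phase conversion, for every finite conversion rate, and in the presence of bulk relaxation. Freezing the conversion at an interface removes at most one growing mode, and the exact number removed is computed from a finite matrix. Stars that are stable only with frozen interfaces are shown to be unstable at every positive conversion rate, and their growth rates are determined in the limit of slow conversion.
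\end{abstract}

\maketitle

\section{Introduction}

\noindent
The turning point principle is the rule by which the radial stability of a cold star is read off from the mass--radius curve. It goes back to Zel'dovich, Wheeler, and Bardeen, Thorne and Meltzer \cite{Ze63,HTWW65,BTM66}. It asserts that a growing mode is gained at each extremum of the mass where the curve bends counterclockwise, and lost where it bends clockwise. Had\v zi\'c and Lin \cite{HaLi21} proved it for gaseous stars with a $C^1$ equation of state and positive sound speed, after the Newtonian result of Lin and Zeng \cite{LiZe22}. Liquid stars, whose density jumps at the surface, are treated in \cite{HaXu26,Lam26}, and elastic stars with continuous density in \cite{KSZ04}.

Models of dense matter, however, have first order phase transitions, so that the density jumps inside the star. For such stars the literature offers the local shape of the curve where a new phase appears \cite{Ra50,Li50,Se71,Lin98}, the junction conditions \cite{HZS89,KSZ04}, and many computations, for instance \cite{GKW95,AHS17,PFL18,DDCP23,MOLR26}. The computations support the principle if the phases convert instantaneously. If they do not convert at all, stable stars are found beyond the maximal mass. Intermediate conversion rates are studied in \cite{RaSa23,Slow26}. We know of no proof of the principle that allows an interior density jump.

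Here we prove it for every monotone equation of state. If $\vartheta$ is the polar angle of the tangent to the curve in the $(R,M)$-plane, followed along the curve, then the number of growing radial modes is
\begin{equation}\label{main}
N=\lceil \vartheta/\pi\rceil-1 .
\end{equation}
Where a sufficiently dense new phase makes the curve reverse its direction, $\vartheta$ jumps by $+\pi$. Formula \eqref{main} holds for all positive conversion rates. Its failure at rate zero is described exactly. All results concern the linearized equations and radial perturbations.

Section 2 sets up the pulsation problem with conversion kinetics. Section 3 constructs the mass--radius curve and the angle $\vartheta$. Formula \eqref{main} is proved in Section 4, see Theorem \ref{thm:tpp}. Section 5 is devoted to frozen and to slowly converting interfaces.

Throughout, the speed of light and the gravitational constant equal $1$. We write $p$ for the pressure, $\ve$ for the energy density, $n$ for the baryon density, $v=1/n$ for the specific volume, and $e^h$ for the chemical potential. The {\em enthalpy} $h$ is continuous across phase boundaries and vanishes at zero pressure. An {\em equation of state} is any nondecreasing, right-continuous function $n:(0,\infty)\to(0,\infty)$. It determines
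\begin{equation}\label{eos}
p(h)=\int_0^h n(k)e^k\,dk,\qquad \ve(h)=n(h)e^h-p(h),
\end{equation}
and $d\ve=e^h\,dn\ge0$. Conversely, a positive nondecreasing function $\ve(p)$ for which $h=\int_0^p dp/(\ve+p)$ is finite has this form on the range of $h$, with $n=(\ve+p)e^{-h}$. One-sided limits in $h$ are denoted by $n_\pm,\ve_\pm$, and $V:=-dv$ is a nonnegative measure on $(0,\infty)$. The atoms of $V$ are the {\em phase transitions}. Polytropes, liquids, incompressible layers and quark cores are all included, and the transitions may even be dense.

\section{The Model}

\sub{2.1 Static stars}
Inside a static star the metric is $-e^{-2h}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, where $t$ is the proper time at the surface. The Tolman--Oppenheimer--Volkoff equations read
\begin{equation}\label{tov}
m'=4\pi r^2\ve(h),\qquad h'=-g,\qquad m(0)=0,\quad h(0)=a,
\end{equation}
with
$$e^{-2\lambda}=1-2m/r,\qquad F=m+4\pi r^3p,\qquad g=e^{2\lambda}F/r^2 .$$
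We call the central enthalpy $a>0$ {\em admissible} if $h$ reaches $0$ at a finite radius $R=R(a)$, with $2m<r$ on $(0,R]$. The mass is $M(a)=m(R)$. Since $g>0$, either $r$ or $h$ may serve as the coordinate in the star, and we transfer functions and measures between them without change of notation.

\sub{2.2 Radial pulsations}
Let $\xi$ be the radial displacement, and let $\Delta p$, $\Delta v$ be the Lagrangian perturbations of $p$ and $v$. Put $\zeta=r^2e^h\xi$ and $y=e^{\lambda-2h}\Delta p$. Chandrasekhar's equations \cite{Ch64}, in the form of \cite[Sections 2 and 4]{KSZ04}, are
\begin{equation}\label{puls}
y'=Q\zeta-W\partial_t^2\zeta,\qquad \zeta'=r^2e^h\,\Delta v/v,\qquad \zeta(0)=0,\quad y(R)=0,
\end{equation}
where
$$W=\frac{ne^{3\lambda}}{r^2},\qquad Q=nbq,\qquad b=\frac{e^{\lambda-2h}g}{r^2},\qquad q=\frac4r+g-\frac{8\pi r^2p}{F}.$$
These do not involve the response of the matter to compression. If the matter stays in thermodynamic equilibrium, then $\Delta v=(dv/dp)\Delta p$. As $p'=-ne^hg$, the second equation then becomes
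\begin{equation}\label{kappa}
d\zeta=-y\,d\kappa,\qquad \kappa:=b^{-1}V .
\end{equation}

\sub{2.3 Conversion at an interface}
Let $[\![\,\cdot\,]\!]$ denote the outer minus the inner value at an interface. Suppose that the interface is displaced by $\eta$, and that $4\pi r^2e^\lambda\nu$ baryons have passed into the inner phase. Conservation of baryons gives $\eta-\xi=v\nu$ on both sides, hence $[\![\xi]\!]=-[\![v]\!]\nu$. On either side, the pressure at the displaced interface exceeds the transition pressure by
$$\Delta p+p'(\eta-\xi)=\Delta p-e^hg\nu .$$
Balance of pressure therefore gives $[\![y]\!]=0$. The difference of the chemical potentials is proportional to this excess, so a linear kinetic law makes $\partial_t\nu$ a positive multiple of it. With $\sigma=e^{\lambda-h}g\nu$ we obtain
\begin{equation}\label{junction}
[\![y]\!]=0,\qquad [\![\zeta]\!]=-\sigma\,[\![v]\!]/b,\qquad \tau\partial_t\sigma+\sigma=y,
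\end{equation}
where $\tau$ is the {\em conversion time}.

For $\tau=0$ this is \eqref{kappa} at an atom of $\kappa$. It is the condition of {\em rapid} conversion, $[\![\Delta p]\!]=[\![\xi-\Delta p/p']\!]=0$, of \cite{HZS89,KSZ04,PFL18}. For $\tau=\infty$ we set $\sigma=0$ and call the interface {\em frozen}. This is the condition $[\![\Delta p]\!]=[\![\xi]\!]=0$, which those papers call slow conversion.

\sub{2.4 The eigenvalue problem}
We allow the same kind of delay in the bulk, and a whole spectrum of relaxation times at each point. Let $\Pi$ be any nonnegative measure on $(0,R)\times[0,\infty]$ with first marginal $\kappa$. We replace \eqref{kappa} by
$$\zeta(t,r)=-\int_{(0,r)\times[0,\infty)}\sigma\,d\Pi,\qquad \tau\partial_t\sigma(t,r,\tau)+\sigma(t,r,\tau)=y(t,r).$$
Bulk viscosity corresponds to a single positive time $\tau$ at each point. A reaction of finite rate, or bulk viscosity of Israel--Stewart type, corresponds to two times, one of them zero. For ${\rm Re}\,s\ge0$ put
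$$\kappa_s(E)=\int_{E\times[0,\infty)}\frac{d\Pi}{1+\tau s}.$$
A {\em growing mode} with rate $s$, ${\rm Re}\,s>0$, is a solution proportional to $e^{st}$ with finite kinetic energy. Thus it is a nonzero $\zeta\in L_2(W\,dr)$ such that
\begin{equation}\label{mode}
y(r)=-\int_r^R(Q-s^2W)\zeta\,dr,\qquad \zeta(r)=-\int_{(0,r)}y\,d\kappa_s .
\end{equation}
The number of growing modes is the sum over $s$ of the dimensions of these solution spaces. We distinguish two situations.
\begin{itemize}
\item[{\bf (i)}] {\em Nothing is frozen:} $\Pi$ has no mass at $\tau=\infty$, that is, $\kappa_0=\kappa$.
\item[{\bf (ii)}] {\em Finitely many interfaces are frozen:} $\kappa_0$ is $\kappa$ with these atoms deleted.
\end{itemize}

\section{The Mass--Radius Curve}

\noindent
In this section $c,C$ denote positive constants which are locally uniform in $a$.

\sub{3.1 Dependence on the central enthalpy}
Consider $X=r^2$ as a function of $h$, extended by $0$ for $h\ge a$, and put $f=m/X^{3/2}$. After an integration by parts, \eqref{tov} becomes
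\begin{equation}\label{X}
X(h)=\int_h^aG(k)\,dk,\qquad G=\frac{2(1-2fX)}{f+4\pi p},
\end{equation}
\begin{equation}\label{m}
m(h)=\frac{4\pi}3\Big(\ve(h)X(h)^{3/2}+\int_{(h,a)}X(k)^{3/2}\,d\ve(k)\Big).
\end{equation}
If $X$ is decreasing, then $\ve(h)\le 3f(h)/4\pi\le\ve_-(a)$. Given $a_0>0$, we can therefore choose $h_*<a_0$ and $c,C$ such that, for all $a$ near $a_0$, the right side of \eqref{X} maps the compact convex set
$$\{X\in C[h_*,a]:\ X \text{ Lipschitz},\ X(a)=0,\ c\le -dX/dh\le C\}$$
into itself, and every solution lies in this set. The map is continuous by dominated convergence. Schauder's theorem provides a solution.

Let $X,\tilde X$ be solutions with central values $a\le\tilde a$, and put $D(h)=\sup_{k\ge h}|X(k)-\tilde X(k)|$. For $h<a$ and $h<k<\tilde a$, both ratios $X(k)/X(h)$ and $\tilde X(k)/\tilde X(h)$ are at most $C(\tilde a-k)/(\tilde a-h)$. They differ by at most $2D(h)/\tilde X(h)$. Hence $|f-\tilde f|\le C\phi D$, where
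$$\phi(h)=\int_{(h,\tilde a)}\frac{(\tilde a-k)^{1/2}}{(\tilde a-h)^{3/2}}\,d\ve(k),\qquad
\int_{h_*}^{\tilde a}\phi\,dh\le2\ve(\tilde a)$$
by Fubini's theorem. This yields
\begin{equation}\label{diff}
\Big|\tilde X(h)-X(h)-\int_a^{\tilde a}\tilde G\,dk\Big|\le C\int_h^a(1+\phi)D\,dk ,
\end{equation}
and Gronwall's inequality gives $D\le C(\tilde a-a)$. So the solution is unique, and $X$ and $m$ are Lipschitz in $a$.

Away from the center, \eqref{tov} is a system for $(r,m)(h)$ whose right side is smooth in $(r,m)$, with coefficients bounded and measurable in $h$, down to $h=0$. Its solutions are $C^1$ in the initial data. Consequently the admissible values form an open set, on which $(R,M)$ is locally Lipschitz.

\sub{3.2 The variational equations}
Let $(\dot r,\dot m)(h)$ solve the linearization of this system, the variations being taken at fixed $h$. We put
$$z=e^hr^2\dot r,\qquad u=\dot m/4\pi+r^2p\,\dot r .$$
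These are the variations of $Z=e^hr^3/3$ and $U=m/4\pi+r^3p/3$, which satisfy
$$\frac{dU}{dh}=n\frac{dZ}{dh},\qquad \frac{dZ}{dh}=Z-\frac{e^hr^3(r-2m)}{F}.$$
We linearize, using $\dot F=4\pi u+8\pi r^2p\,\dot r$ and $(1+8\pi r^2p)/(r-2m)=1/r+2g$. Returning to the coordinate $r$, we find
\begin{equation}\label{zu}
z'=qz-\ell u,\qquad u'=nz',\qquad \ell:=e^h\big(8\pi re^{2\lambda}+4\pi r^2/F\big).
\end{equation}
Next, $b=e^{3\lambda-2h}F/r^4$, and \eqref{tov} gives
$$\lambda'=4\pi re^{2\lambda}ne^h-g,\qquad F'=8\pi r^2p+4\pi ne^h(r^2-re^{2\lambda}F).$$
Hence $b'/b=n\ell-q$. It follows that the functions
$$y=bu,\qquad \zeta=z-vu$$
satisfy $y'=bq(nz-u)=Q\zeta$ and $d\zeta=-u\,dv=-y\,d\kappa$. Thus \eqref{zu} is equivalent to the stationary pulsation equations with rapid conversion. Unlike $\zeta$, the pair $(z,u)$ is continuous across all interfaces and up to the surface.

\sub{3.3 The solution regular at the center}
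The function $F/r^3=f+4\pi p$ is nonincreasing in $r$ and lies between $c$ and $C$. Moreover $2\le rq\le4+rg$. Therefore
\begin{equation}\label{bounds}
c\le rb\le C,\qquad cn\le r^2Q\le Cn,\qquad c\le\omega:=W/Q\le C .
\end{equation}
We introduce a third coordinate,
$$x=\int_r^RQ\,dr .$$
It runs from $0$ at the surface to $\infty$ at the center. By \eqref{bounds}, $x/b\le C$ everywhere. Near the surface $dr=-dh/g$ gives $x/b\le C\int_0^hn\,dk\le Cp$. So in the whole star
\begin{equation}\label{moment}
x/b\le Cp,\qquad\text{and}\qquad\int_{(0,a)}p\,dV\le\int_0^av\,dp=e^a-1 .
\end{equation}
In particular $\int x\,d\kappa<\infty$, however the density behaves at the surface.

The stationary equations now read $y_x=-\zeta$ and $y_{xx}=-y\kappa$. If a solution is bounded as $x\to\infty$, then $y_x\to0$, and $y$ is a multiple of the solution $Y$ of
\begin{equation}\label{volterra}
Y(h)=1-\int_{(h,a)}\frac{x(k)-x(h)}{b(k)}\,Y(k)\,dV(k).
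\end{equation}
By \eqref{moment} the kernel is at most $Cp(k)$, so the $j$-th term of the Neumann series is bounded by $C^j/j!$. Hence $Y$ exists, is unique, and is bounded. At the center $Y\to1$ and $Y_x=O(1/x)$. The same holds with $V$ replaced by any smaller measure.

\sub{3.4 The tangent}
Let $a_0$ be admissible and let $a\uparrow a_0$. Along a subsequence, the difference quotients of $(r,m)$ converge at $h_*$. They then converge at every $h\in[0,a_0)$, to a solution $(\dot r,\dot m)$ of the variational equations. By \eqref{diff}, $\dot X(h)\to G_0:=G(a_0-)$ as $h\uparrow a_0$. Dominated convergence in \eqref{m} gives
$$\dot m=2\pi r\big(\ve_-(a_0)G_0+o(1)\big),\qquad u=\tfrac12r\big(n_-(a_0)e^{a_0}G_0+o(1)\big).$$
Since $b=2e^{\lambda-2h}/(rG)$, the function $bu$ tends to $e^{-a_0}n_-(a_0)$ at the center. Therefore
\begin{equation}\label{buY}
bu=e^{-a_0}n_-(a_0)\,Y .
\end{equation}
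This identifies the limit independently of the subsequence. So the left derivative
$$T(a)=(R'(a),M'(a))$$
exists at every admissible $a$. It is not zero, being the end value of a nontrivial solution of a linear system.

For the solution \eqref{buY}, let $\theta$ be the continuous polar angle of the vector $(\dot r,4\pi u)$ which lies in $(0,\pi)$ near the center. At the surface this vector equals $T(a)$. We define
$$\vartheta(a):=\theta|_{h=0}.$$
Near a zero of $u$, \eqref{zu} shows that $u'$ has the sign of $z$. Thus, as $r$ increases, $\theta$ reaches multiples of $\pi$ only from below and then crosses them. Consequently
\begin{equation}\label{zeros}
Y\ \text{ has exactly }\ \lceil\vartheta(a)/\pi\rceil-1\ \text{ zeros in }\ 0<r<R .
\end{equation}

\sub{3.5 The winding of the tangent}
We now let $a\to a_0$ from either side.

\step{a} Let $\hat Y$ solve \eqref{volterra} with the atom of $V$ at $a_0$ deleted. Then $\hat Y=Y$ if $a\le a_0$, or if there is no such atom. We apply dominated convergence to each term of the Neumann series, using \eqref{moment}. It shows that $\hat Y$ and $\hat Y_x$ converge, at each $h\in(0,a_0)$, to the functions $Y$ and $Y_x$ of the star $a_0$.

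On $h<a_0$ the function $\hat Y$ corresponds to a solution of \eqref{zu}. If $h^*<a_0$ is close to $a_0$, then \eqref{volterra} gives $\hat Y>0$ on $[h^*,a)$ for all $a$ near $a_0$. We choose its angle $\hat\theta$ in $(0,\pi)$ on $[h^*,a_0)$. Continuous dependence for \eqref{zu} on $[0,h^*]$ yields
\begin{equation}\label{hat}
\hat\theta|_{h=0}\to\vartheta(a_0).
\end{equation}
In particular $T$ and $\vartheta$ are left-continuous, and they are continuous wherever $n$ is.

\step{b} Let $a_0$ be a phase transition and let $a\downarrow a_0$. The radius $r_c$ of the new core tends to $0$. In this step $\ve_\pm,n_\pm$ and the limiting value of $p$ are taken at $a_0$. At $r=\rho r_c$, with $\rho>1$ fixed, we have $n\to n_-$ and
$$F/r^3\to\tfrac{4\pi}3\big(\ve_-+3p+(\ve_+-\ve_-)\rho^{-3}\big).$$
Now $r^2Q=ne^{3\lambda-2h}(4F/r^3-8\pi p+gF/r^2)$ is bounded. Hence
$$r_c\,x(a_0)=\int_1^{R/r_c}(r^2Q)(\rho r_c)\,\frac{d\rho}{\rho^2}\to\tfrac{4\pi}3n_-e^{-2a_0}(3\ve_-+\ve_++6p).$$
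Furthermore $r_c\,b(a_0)\to\frac{4\pi}3e^{-2a_0}(\ve_++3p)$ and $n_-V(\{a_0\})=(\ve_+-\ve_-)/(\ve_++p)$. So
$$\frac{x(a_0)V(\{a_0\})}{b(a_0)}\to\mu:=\frac{(\ve_+-\ve_-)(3\ve_-+\ve_++6p)}{(\ve_++p)(\ve_++3p)} .$$
For $h\ge a_0$ we have $Y=\hat Y$. For $h<a_0$, the function $Y$ solves the equation for $\hat Y$ with the term $1$ replaced by
$$1-\frac{x(a_0)-x(h)}{b(a_0)}V(\{a_0\})Y(a_0).$$
This tends boundedly to $1-\mu$, because $Y(a_0)\to1$ and $b(a_0)\to\infty$. As in (a), $Y$ and $Y_x$ converge to $1-\mu$ times those of the star $a_0$. In view of \eqref{buY}, $T(a)\to S(a_0)T(a_0)$, with
\begin{equation}\label{seidov}
S:=\frac{n_+}{n_-}(1-\mu)=\frac{3\ve_-+3p-2\ve_+}{\ve_++3p}.
\end{equation}
For an isolated transition this is Seidov's factor \cite{Se71}; see also \cite{Lin98}. Where $n$ is continuous, $S=1$.

\step{c} It remains to find the sense in which the tangent turns. Just outside the new core, the solutions belonging to $Y$ and $\hat Y$ have the same $u>0$, and the first has the smaller $z$. There $0<\theta-\hat\theta<\pi$. The two solutions are linearly independent, so this inequality persists up to the surface. By \eqref{hat}, every limit point of $\vartheta(a)$ lies in $[\vartheta(a_0),\vartheta(a_0)+\pi]$. If $S(a_0)\ne0$, step (b) selects one of the end points.

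\medskip
\noindent
We have proved the following.

\begin{thm}\label{thm:curve}
For every equation of state, the mass--radius curve is locally Lipschitz on the open set of admissible values, and the following hold.
\begin{enumerate}
\item The left tangent $T(a)$ exists everywhere and does not vanish. It is left-continuous, and $T(a+)=S(a)T(a)$.
\item Its polar angle $\vartheta(a)>0$ is left-continuous.
\item If $S(a)>0$, then $\vartheta(a+)=\vartheta(a)$. If $S(a)<0$, then $\vartheta(a+)=\vartheta(a)+\pi$.
\item If $S(a)=0$, all limit points of $\vartheta$ from the right lie in $[\vartheta(a),\vartheta(a)+\pi]$.
\end{enumerate}
\end{thm}

\noindent
Two polar angles of $T$ with properties (2)--(4) differ by a locally constant multiple of $2\pi$. So on an interval of admissible values, $\vartheta$ is determined by the curve and its value at one point.

\section{Growing Modes}

\noindent
We count the modes by following the eigenvalues of a selfadjoint family as $s$ goes from $0$ to $\infty$. This device is used by Pr\"uss and Simonett \cite{PrSi18} for two-phase Darcy flows. In 4.1--4.3 the measure $\Pi$ is arbitrary.

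\sub{4.1 The growth rates are real}
By \eqref{bounds}, $L_2(W\,dr)=L_2(dx)$ with equivalent norms. Define
$$J:L_2(dx)\to L_2(\kappa),\qquad (J\varphi)(x)=\int_0^x\varphi .$$
This is a Hilbert--Schmidt operator, since $\int x\,d\kappa<\infty$. Let $\chi_s=d\kappa_s/d\kappa$, so that $|\chi_s|\le1$, and put $A_s=J^*\chi_sJ$. Then \eqref{mode} says that $y=-J\varphi$ and
\begin{equation}\label{abstract}
\zeta=A_s\varphi,\qquad \varphi:=(1-s^2\omega)\zeta .
\end{equation}
The inner product with $\varphi$ gives $\int(1-\bar s^2\omega)|\zeta|^2dx=\int|y|^2d\kappa_s$. The imaginary part of this identity is
$${\rm Im}\,s\,\Big(2\,{\rm Re}\,s\int\omega|\zeta|^2\,dx+\int_{\tau<\infty}\frac{\tau|y|^2}{|1+\tau s|^2}\,d\Pi\Big)=0 .$$
Hence the rate of every growing mode is real.

\sub{4.2 Crossing of eigenvalues}
For $s\ge0$ the operator $A_s$ is compact, selfadjoint and nonnegative. It is nonincreasing in $s$. It is also norm-continuous on $[0,\infty)$, because $\|A_s-A_{s'}\|\le\int x|\chi_s-\chi_{s'}|\,d\kappa$. Put $\Phi_s(t)=t/(1+s^2t)$ and
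$$B_s:=(1+s^2A_s\omega)^{-1}A_s=\omega^{-1/2}\,\Phi_s(\omega^{1/2}A_s\omega^{1/2})\,\omega^{-1/2}.$$
Then \eqref{abstract} is equivalent to $B_s\zeta=\zeta$. The operators $B_s$ are compact, nonnegative and norm-continuous, with $B_0=A_0$ and $\|B_s\|\le C/s^2$. Let $\beta_1(s)\ge\beta_2(s)\ge\dots$ be their eigenvalues.

Let $0\le s<s'$. Since $\Phi_{s'}$ is operator monotone,
$$B_{s'}\le B:=\omega^{-1/2}\,\Phi_{s'}(\omega^{1/2}A_s\omega^{1/2})\,\omega^{-1/2}.$$
Since $\Phi_{s'}(t)<\Phi_s(t)$ for $t>0$, we have $(B\varphi|\varphi)<(B_s\varphi|\varphi)$ whenever $(B\varphi|\varphi)>0$. By the max-min principle, each $\beta_j$ is strictly decreasing as long as it is positive. So $\beta_j$ takes the value $1$ at exactly one $s>0$ if $\beta_j(0)>1$, and at none otherwise. For every $s\ge0$ we conclude that
\begin{equation}\label{count}
\#\{\text{growing modes with rate}>s\}=\#\{j:\ \beta_j(s)>1\}.
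\end{equation}
In particular, the total number is finite. It equals the negative index of the form
$$\fa_0(\psi)=\int_0^\infty\psi_x^2\,dx-\int\psi^2\,d\kappa_0\quad\text{on}\quad\cH=\{\psi:\ \psi(0)=0,\ \psi_x\in L_2\},$$
which is represented by $1-A_0$ in the variable $\psi_x$.

\sub{4.3 The index and the zeros}
The following is Sturm's argument. Let $Y_0$ be the solution from 3.3 for the measure $\kappa_0$. Its zeros in $(0,\infty)$ are isolated and do not accumulate at $\infty$.

Let $\xi_1<\dots<\xi_d$ be its $d$ largest zeros, and put $\xi_{d+1}=\infty$. The restrictions of $Y_0$ to the intervals $(\xi_i,\xi_{i+1})$, extended by zero, span a $d$-dimensional subspace of $\cH$. Integration by parts shows that $\fa_0$ vanishes on it. If $d$ exceeded the index, this subspace would contain an element $\psi\ne0$ orthogonal to the negative spectral space of $\fa_0$. As $\fa_0(\psi)=0$, it would lie in the kernel and solve $\psi_{xx}=-\psi\kappa_0$. This is impossible, since $\psi$ vanishes on $(0,\xi_1)$. So the number of zeros is at most the index.

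Conversely, let $\psi\in\cH$ vanish at all zeros of $Y_0$. It is a limit in $\cH$ of functions whose support is a compact subset of $(0,\infty)$ containing no zero. For those, Jacobi's identity gives
$$\fa_0(\psi)=\int Y_0^2\,(\psi/Y_0)_x^2\,dx\ge0 .$$
So the index equals the number of zeros of $Y_0$ in $(0,\infty)$.

We also need the kernel. If $\psi$ lies in it, then $\psi=O(\sqrt x)$ and $\psi_x(x)=\int_{(x,\infty)}\psi\,d\kappa_0\to0$ as $x\to\infty$. The constant Wronskian of $\psi$ and $Y_0$ therefore vanishes. Hence
\begin{equation}\label{kernel}
\ker\fa_0\subset{\rm span}\{Y_0\},\qquad \ker\fa_0=\{0\}\ \text{ if }\ Y_0|_{x=0}\ne0 .
\end{equation}

\sub{4.4 Stars of low central pressure}
Suppose that $p/n^\gamma$ is nondecreasing near $h=0$ for some $\gamma>4/3$, and let $a$ be small and admissible. Then $d\log n\le\gamma^{-1}d\log p$, which means
$$p\,d\kappa\le\gamma^{-1}r^2e^{3h-\lambda}\,dr .$$
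As $F/r^3$ is nonincreasing, $a\ge\int_0^rg\,dr\ge F/2r$. So $h$, $\lambda$ and $rg$ are $O(a)$ throughout the star, and
$$r^3Q=|p'|e^{\lambda-3h}rq\le(4+O(a))|p'| .$$
For $\varphi=r^3$ this gives $J\varphi\le(4+O(a))p$, and then $A_0\varphi\le(4/(3\gamma)+O(a))\varphi$. The kernel of $A_0$ is symmetric and nonnegative. By Schur's test $\|A_0\|<1$, so there is no growing mode.

\medskip
In case {\bf (i)} we have $Y_0=Y$. Combining 4.1--4.4 with \eqref{zeros} and Theorem \ref{thm:curve} gives the main result. Here $M'$ is the left derivative, and $R$ is drawn on the horizontal axis.

\begin{thm}[Turning point principle]\label{thm:tpp}
Let the equation of state be arbitrary, and suppose that nothing is frozen. Then for every admissible $a$ all growth rates are real, and the number of growing modes is
$$N(a)=\lceil\vartheta(a)/\pi\rceil-1 .$$
It does not depend on the conversion and relaxation times. As $a$ increases, it changes as follows.
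\begin{enumerate}
\item If $M'(a)\ne0$ and $S(a)>0$, then $N$ is constant near $a$.
\item If $S(a)>0$ and $M'$ changes sign at an isolated zero $a$, then $N$ increases by one if the curve bends counterclockwise, and decreases by one if it bends clockwise.
\item If $M'(a)\ne0$ and $S(a)<0$, that is, $2\ve_+>3(\ve_-+p)$, then the curve reverses its direction and $N$ increases by one. This holds at minima as well as at maxima of the mass.
\item If $M'(a)\ne0$ and $S(a)=0$, then just above $a$ the count is $N(a)$ or $N(a)+1$.
\end{enumerate}
In all cases $N$ is even where $M'>0$ and odd where $M'<0$. If $p/n^\gamma$ is nondecreasing near zero pressure for some $\gamma>4/3$, then $N(a)=0$ for small admissible $a$.
\end{thm}

\noindent
For smooth stars, the fact that bulk viscosity does not move the stability threshold is known from energy arguments; see \cite{CaYu25} and the references there.

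\section{Frozen and Slowly Converting Interfaces}

\noindent
We turn to case {\bf (ii)}. Let the frozen interfaces lie at $x_1,\dots,x_L$, and put $k_j=\kappa(\{x_j\})$. We write $N_{\rm f}$ for the number of growing modes. The symbols $N$ and $\fa$ denote the count and the form of case {\bf (i)}.

\sub{5.1 The interface matrix}
By 4.2, $N_{\rm f}$ is the index of
\begin{equation}\label{frozen}
\fa_0(\psi)=\fa(\psi)+\sum_{j=1}^Lk_j\psi(x_j)^2 .
\end{equation}
Hence $N-L\le N_{\rm f}\le N$.

Suppose that $M'(a)\ne0$. By \eqref{buY} and \eqref{kernel} the form $\fa$ is non-degenerate. So there are unique $\Gamma_j\in\cH$ with $\fa(\Gamma_j,\psi)=\psi(x_j)$ for all $\psi\in\cH$. We define the symmetric matrix
$${\sf C}=\big(\delta_{ij}/k_j+\Gamma_j(x_i)\big)_{i,j=1}^L,$$
and denote the number of its positive eigenvalues by ${\rm pos}({\sf C})$. On $\cH\times\mathbb R^L$ the form
$$\fa(\psi)+2\sum_j\alpha_j\psi(x_j)-\sum_j\alpha_j^2/k_j$$
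can be written in two ways:
$$\fa_0(\psi)-\sum_j\frac{(\alpha_j-k_j\psi(x_j))^2}{k_j}
=\fa\Big(\psi+\sum_j\alpha_j\Gamma_j\Big)-({\sf C}\alpha|\alpha).$$
Comparing indices and kernels, we obtain
\begin{equation}\label{inertia}
N_{\rm f}=N-L+{\rm pos}({\sf C}),\qquad \dim\ker\fa_0=\dim\ker{\sf C}.
\end{equation}
This computation is valid for any positive numbers $k_j$ in \eqref{frozen}.

\sub{5.2 Stability beyond a turning point}
Fix a finite set $H$ of phase transitions, and freeze the corresponding interfaces in every star of the family. Let $V_0$ be $V$ without these atoms. The nonzero eigenvalues of $A_0$ are those of the integral operator on $L_2(V_0)$ with kernel
$$\frac{\min\{x(h),x(k)\}}{\sqrt{b(h)b(k)}}\ \text{ for } h,k<a,\qquad 0\ \text{ otherwise}.$$
By \eqref{moment} this kernel is at most $C\sqrt{p(h)p(k)}$. By dominated convergence, the operator is continuous in $a$ in the Hilbert--Schmidt norm at each $a_*$ with $V_0(\{a_*\})=0$. So $\|A_0\|$ is continuous there.

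Now let $N(a_*)=0$. Then $\fa\ge0$, and $Y$ has no zero inside the star. If $\fa_0(\psi)=0$, then \eqref{frozen} shows that $\psi\in\ker\fa$ and that $\psi$ vanishes at the frozen interfaces. By \eqref{kernel} this forces $\psi=0$, provided that $M'(a_*)\ne0$ or that the star contains a frozen interface. In either case $\|A_0\|<1$ at $a_*$, and hence nearby.

\sub{5.3 Slow conversion}
Let $M'(a)\ne0$. We give the $L$ interfaces the finite conversion times $t_j/\delta$, where $t_j>0$ is fixed and $\delta\downarrow0$. The rest of $\Pi$ is kept fixed. For each $\delta>0$ we are in case {\bf (i)}, so there are exactly $N$ growing modes.

Put $s=\delta\varrho$ with $\varrho>0$ fixed. Then $\chi_s(x_j)=1/(1+t_j\varrho)$, while $\chi_s\to1$ elsewhere. Hence $1-B_s$ converges in norm to the operator of the form \eqref{frozen}, with $1/k_j$ replaced by $1/k_j+1/(k_jt_j\varrho)$. The interface matrix of this form is
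$${\sf C}+\varrho^{-1}{\sf D}^{-1},\qquad {\sf D}={\rm diag}(k_jt_j).$$
Let $-1/\varrho_1,\dots,-1/\varrho_d$, with $\varrho_1\le\dots\le\varrho_d$, be the negative eigenvalues of ${\sf D}^{1/2}{\sf C}{\sf D}^{1/2}$. If $\varrho$ differs from all $\varrho_i$, then by \eqref{inertia} the limit form is non-degenerate and has index $N-\#\{i:\varrho_i<\varrho\}$. By \eqref{count}, this is the number of growth rates above $\delta\varrho$ for all small $\delta$.

\medskip
\noindent
The results of this section are collected in the next theorem.

\begin{thm}\label{thm:frozen}
Let the equation of state be arbitrary, and freeze the interfaces belonging to a finite set $H$ of phase transitions. Let $L$ be the number of these present in the star.
\begin{enumerate}
\item We have $N-L\le N_{\rm f}\le N$. In particular, a star without growing modes satisfies $\vartheta\le(L+1)\pi$.
\item If $M'(a)\ne0$, then $N-N_{\rm f}$ is the number of nonpositive eigenvalues of ${\sf C}$.
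\item Let $N(a_*)=0$, where $a_*\in H$ or $n$ is continuous at $a_*$. Suppose that $M'(a_*)\neq0$ or that the star $a_*$ contains a frozen interface. Then $N_{\rm f}=0$ near $a_*$. Thus stability persists beyond a mass maximum of a hybrid star, and beyond a reversal caused by a transition in $H$.
\item A star with $N_{\rm f}=0<N$ has exactly $N$ growing modes as soon as all conversion times are finite.
\item If $M'(a)\ne0$ and the conversion times are $t_j/\delta$, the growth rates $s_1\le\dots\le s_N$ satisfy, as $\delta\downarrow0$,
$$s_i/\delta\to\varrho_i\quad(i\le d),\qquad s_i/\delta\to\infty\quad(i>d).$$
\end{enumerate}
\end{thm}

\noindent
Assertion (3) proves the existence of the extended stable branches found numerically in \cite{PFL18}. For one interface with ${\sf C}<0$ and conversion time $\tau\to\infty$, assertion (5) gives the growth time $1/s_1\sim k_1|{\sf C}|\,\tau$.

The lower bound in (1) is attained for every $L$. Let $n$ be piecewise constant, with jumps at $h_1<\dots<h_L$ that all satisfy $S<0$. Take $h_1$ small, and successively each $h_{j+1}$ close to $h_j$. For $a\le h_1$ we have $Y=1$ and $0<\vartheta<\pi$, so Theorem \ref{thm:tpp} gives $N=L$ just above $h_L$. With all interfaces frozen, $\kappa_0=0$ and $N_{\rm f}=0$.

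\end{document}
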